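\documentclass[oneside,a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ddt}[1]{\frac{\dd #1}{\dd t}}
\newcommand{\En}{\mathcal{E}}

\title{An explicit potential for the combinatorial curvature flow\\ in spherical background geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ge, Hua and Zhou \cite{GHZ} showed that the prescribed geodesic curvature flow for spherical circle patterns converges exactly when the target curvatures satisfy a system of linear inequalities, and that the convergence is then exponential. In this paper, we give a short and self-contained proof of their theorem. By differentiating in the intersection angle instead of the radii, we write Nie's potential as an integral of the logarithm of a sum of four exponentials. Its strict convexity and its properness are read off from this formula, and the convergence of the flow follows from calculus. No existence theorem for circle patterns is used.

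\medskip
\noindent\textbf{Mathematics Subject Classification (2020):} 52C26, 51M10, 57M50
\end{abstract}

\section{Introduction}

Thurston's work on hyperbolic 3-manifolds \cite{Th} led to the problem of constructing circle patterns with given combinatorics and intersection angles. In Euclidean and hyperbolic background geometry, such problems can be solved by minimizing a convex function, as in Colin de Verdi\`ere \cite{CdV} and Bobenko and Springborn \cite{BS}, or by running the combinatorial Ricci flow of Chow and Luo \cite{CL}.

In the spherical case, convexity is lost if one prescribes cone angles. Nie \cite{Nie} recovered it by prescribing the total geodesic curvature of each circle, and determined which values can occur. Ge, Hua and Zhou \cite{GHZ} introduced the corresponding gradient flow and proved its convergence. Another proof of convergence, which starts from Nie's lemmas, was given by Hu, Lei, Sun and Zhou \cite{HLSZ}. Recently, Li, Hu, Qi and Sun \cite{LHQS} reproved Nie's theorem by Perron's method.

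These arguments begin with the derivatives of the curvatures with respect to the radii, and then need a separate existence argument. In \cite{Nie} it rests on the limits of degenerating bigons and on the existence of coherent angle systems, a linear programming result taken from \cite{BS}. In \cite{GHZ} it rests on invariance of domain and a closedness argument from \cite{Guo}. In \cite{LHQS} it rests on monotonicity, the limits of degenerating bigons, and a supremum of subpatterns. In this paper, we replace both stages by one explicit formula for the potential.

\subsection{Spherical circle patterns on surfaces}

We work in the setting of \cite{GHZ}. Let $G=(V,E,F)$ be a closed 2-cell embedding of a finite graph in a closed surface $\Sigma$. This means that each face is bounded by a simple closed curve made of edges, and that its closure is a closed disk. In particular, every vertex lies on an edge. For $X\subseteq V$, let $E(X)$ be the set of edges with at least one end in $X$. Choose a point in each face and join it to the vertices of that face. The new arcs cut $\Sigma$ into quadrilaterals, one around each edge of $G$.

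Fix intersection angles $\Theta(e)\in(0,\frac\pi2]$, $e\in E$, and let $r\in(0,\frac\pi2)^V$ be a vector of radii. For an edge $e$ with ends $v_1,v_2$, take the spherical triangle $v_1Av_2$ with
\[
|v_1A|=r_{v_1},\qquad |v_2A|=r_{v_2},\qquad \angle v_1Av_2=\pi-\Theta(e),
\]
and double it across the side $v_1v_2$. This gives a spherical metric on the quadrilateral around $e$. Together the quadrilaterals define a spherical cone metric on $\Sigma$, in which the circles $C_v$ with center $v$ and radius $r_v$ form the \emph{ideal circle pattern} determined by $r$. Let $\alpha_v$ be the sum of the angles of the quadrilaterals at $v$. The circle $C_v$ has length $\alpha_v\sin r_v$ and geodesic curvature $k_v=\cot r_v$, so its \emph{total geodesic curvature} is
\[
L_v=\alpha_v\cos r_v .
\]
Multiple edges and loops cause no difficulty below. A loop at $v$ contributes two angles to $\alpha_v$.

\subsection{Prescribed geodesic curvature flows}

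Given target values $\hat L_v>0$, the \emph{prescribed geodesic curvature flow} of \cite{GHZ} is
\begin{equation}\label{flow}
\ddt{r_v}=\frac{L_v-\hat L_v}{2}\,\sin(2r_v),\qquad v\in V.
\end{equation}
Its solutions exist for all $t\ge0$ by Theorem~\ref{longtime}. A solution is said to \emph{converge} if it has a limit in $(0,\frac\pi2)^V$ as $t\to\infty$. We prove the following result, which is \cite[Theorem 1.2]{GHZ} with right intersection angles also allowed.

\begin{thm}[Ge--Hua--Zhou]\label{main}
Let $G$ be a closed 2-cell embedding in a closed surface, let $\Theta\in(0,\frac\pi2]^E$, and let $\hat L\in(0,\infty)^V$. Then the following two statements are equivalent.
\begin{enumerate}[i.]
\item Every solution of \eqref{flow} converges.
\item For every nonempty $X\subseteq V$,
\begin{equation}\label{condition}
\sum_{v\in X}\hat L_v<2\sum_{e\in E(X)}\Theta(e).
\end{equation}
\end{enumerate}
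Moreover, if one solution converges, then there is exactly one $r^*\in(0,\frac\pi2)^V$ with $L(r^*)=\hat L$, and every solution converges to $r^*$ exponentially fast.
\end{thm}

The idea of the proof is that, in the variables $K_i=\ln k_i$, the potential of one quadrilateral with intersection angle $\theta$ is
\begin{equation}\label{potential}
\En_\theta(K_1,K_2)=\int_0^\theta\ln\left(e^{2K_1}+e^{2K_2}+2e^{K_1+K_2}\cos\phi+\sin^2\phi\right)\dd\phi .
\end{equation}
The logarithm of a sum of exponentials is convex, and it is bounded below by the logarithm of each term. The first fact gives uniqueness and the exponential rate. The second, combined with \eqref{condition} for the superlevel sets of $K$, keeps the flow in a compact set.

The variables $K_i$ and the potential, as a primitive of a closed 1-form, are due to Nie \cite{Nie}, and the gradient structure of \eqref{flow} is from \cite{GHZ}. We are not aware of an earlier appearance of \eqref{potential}, although the sum inside the logarithm occurs as a denominator in \cite{LHQS}. Differentiating in the angle is in the spirit of the Schl\"afli formula, and explicit Euclidean and hyperbolic potentials, with piecewise linear lower bounds, are found in \cite{BS}. The remaining ideas are standard: the convexity of log-sum-exp functions \cite[Section 3.1.5]{BV}, the integral over level sets that defines the Lov\'asz extension \cite{Lo}, and the decay estimate for $|L-\hat L|^2$, which Lei and Zhou \cite{LZ} use for the Calabi flow. We prove each of them in the form needed.

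Section~\ref{sec:var} derives \eqref{potential} and its two properties, and Section~\ref{sec:proof} proves Theorem~\ref{main}. The appendix recalls the one classical formula of spherical trigonometry that we use.

\section{Variational principle}\label{sec:var}

Consider one quadrilateral, with radii $r_1,r_2$ and intersection angle $\theta\in(0,\frac\pi2]$. Write $k_i=\cot r_i=e^{K_i}$, and let $2\beta_i$ be its angle at $v_i$. Its contribution to the total geodesic curvature of the circle around $v_i$ is $L_i=2\beta_i\cos r_i$. Put
\[
Q=k_1^2+k_2^2+2k_1k_2\cos\phi+\sin^2\phi ,
\]
so that $\En_\theta=\int_0^\theta\ln Q\,\dd\phi$. For $(K_1,K_2,\phi)\in\mathbb R^2\times[0,\frac\pi2]$, the four terms of $Q$ are nonnegative, and $Q$ is smooth and positive. Hence $\En_\theta$ is smooth and may be differentiated under the integral sign.

\begin{lem}\label{gradient}
We have $L_i=\partial\En_\theta/\partial K_i$ for $i=1,2$. In particular,
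\begin{equation}\label{triangle}
L_1>0,\qquad L_2>0,\qquad L_1+L_2<2\theta .
\end{equation}
\end{lem}

\begin{proof}
Keep the radii fixed and let the intersection angle $\phi$ vary. By the cotangent 4-part formula (Proposition~\ref{cot}),
\[
\beta_1(\phi)=\arctan\frac{\sin\phi}{\sin r_1\,(k_2+k_1\cos\phi)} .
\]
The right side is smooth on $[0,\frac\pi2]$ and vanishes at $\phi=0$. Using $1/\sin^2r_1=1+k_1^2$, we get
\[
\beta_1'(\phi)=\frac{\sin r_1\,(k_1+k_2\cos\phi)}{\sin^2r_1\,(k_2+k_1\cos\phi)^2+\sin^2\phi}
=\frac{k_1+k_2\cos\phi}{Q\,\sin r_1}.
\]
Multiplying by $2\cos r_1$ and integrating gives
\begin{equation}\label{L1}
L_1=\int_0^\theta\frac{2k_1^2+2k_1k_2\cos\phi}{Q}\,\dd\phi
=\int_0^\theta\frac{\partial\ln Q}{\partial K_1}\,\dd\phi .
\end{equation}
The formula for $L_2$ follows by symmetry. The two integrands are positive and add up to $2-2\sin^2\phi/Q$, which proves \eqref{triangle}.
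\end{proof}

\begin{lem}\label{convex}
The Hessian of $\En_\theta$ is positive definite everywhere, and
\begin{equation}\label{lower}
\En_\theta(K_1,K_2)\ge2\theta\max\{K_1,K_2,0\}-\pi\ln2 .
\end{equation}
\end{lem}

\begin{proof}
Let $\xi\in\mathbb R^2\setminus\{0\}$ and $\phi\in(0,\theta]$. Denote the four terms of $Q$ at $(K_1,K_2)$, in order, by $q_1,\dots,q_4\ge0$. At the point $(K_1,K_2)+s\xi$, the value of $Q$ is $\sum_jq_je^{a_js}$, where $(a_1,\dots,a_4)=(2\xi_1,2\xi_2,\xi_1+\xi_2,0)$. Therefore
\[
\frac{\dd^2}{\dd s^2}\bigg|_{s=0}\ln\sum_jq_je^{a_js}
=\frac1{Q^2}\sum_{i<j}q_iq_j(a_i-a_j)^2
\ge\frac{4q_4\,(q_1\xi_1^2+q_2\xi_2^2)}{Q^2}>0 .
\]
Integration in $\phi$ gives the first claim. For the second, take logarithms in $Q\ge\max\{k_1,k_2,1\}^2\sin^2\phi$ and integrate, noting that
$\int_0^\theta\ln\sin^2\phi\,\dd\phi\ge\int_0^{\pi/2}\ln\sin^2\phi\,\dd\phi=-\pi\ln2$.
\end{proof}

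We now pass to the whole surface. The substitution $K_v=\ln\cot r_v$ identifies $(0,\frac\pi2)^V$ with $\mathbb R^V$. Define
\[
\En(K)=\sum_{e=\{u,w\}\in E}\En_{\Theta(e)}(K_u,K_w)-\sum_{v\in V}\hat L_vK_v .
\]
By Lemma~\ref{gradient}, $\nabla\En=L-\hat L$. Since every vertex lies on an edge, Lemma~\ref{convex} shows that the Hessian $\nabla^2\En$ is positive definite on $\mathbb R^V$. Finally, $\dd K_v/\dd r_v=-2/\sin(2r_v)$, so \eqref{flow} becomes
\begin{equation}\label{gradflow}
\ddt K=-(L-\hat L)=-\nabla\En(K).
\end{equation}

\section{The proof of the main theorem}\label{sec:proof}

We begin with the existence of the flow.

\begin{thm}\label{longtime}
Every initial value determines a unique solution of \eqref{gradflow}, and hence of \eqref{flow}, defined for all $t\ge0$.
\end{thm}

\begin{proof}
The vector field $\hat L-L$ is smooth on $\mathbb R^V$, and it is bounded by \eqref{triangle}.
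\end{proof}

Next, we show that \eqref{condition} forces the potential to grow linearly.

\begin{prop}\label{proper}
If \eqref{condition} holds for every nonempty $X\subseteq V$, then there is $\delta>0$ such that
\[
\En(K)\ge\delta\max_{v\in V}|K_v|-\pi|E|\ln2\qquad\text{for all }K\in\mathbb R^V .
\]
\end{prop}

\begin{proof}
Put $D(X)=2\sum_{e\in E(X)}\Theta(e)-\sum_{v\in X}\hat L_v$, so that $D(\emptyset)=0$. Let $\delta>0$ be the smallest of the numbers $D(X)$, $X\ne\emptyset$, and $\hat L_v$, $v\in V$. Write $K_v^{\pm}=\max\{\pm K_v,0\}$ and $X_s=\{v\in V:K_v>s\}$. An edge with ends $u,w$ belongs to $E(X_s)$ exactly when $s<\max\{K_u,K_w\}$, so
\[
\int_0^\infty D(X_s)\,\dd s=\sum_{e=\{u,w\}\in E}2\Theta(e)\max\{K_u,K_w,0\}-\sum_{v\in V}\hat L_vK_v^+ .
\]
Since $X_s$ is nonempty for $0\le s<\max_vK_v^+$, summing \eqref{lower} over the edges yields
\[
\En(K)+\pi|E|\ln2\ \ge\ \int_0^\infty D(X_s)\,\dd s+\sum_{v\in V}\hat L_vK_v^-\ \ge\ \delta\max_vK_v^++\delta\max_vK_v^- .
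\]
The last expression is at least $\delta\max_v|K_v|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For ``i $\Rightarrow$ ii'', it is enough to assume that one solution $K(t)$ has a limit $K^*\in\mathbb R^V$. Its velocity then tends to $\hat L-L(K^*)$. This vector is therefore the limit of $K(n+1)-K(n)$, which is zero. Let $X\subseteq V$ be nonempty. Only the quadrilaterals of the edges in $E(X)\neq\emptyset$ contribute to $\sum_{v\in X}L_v$, and by \eqref{triangle} each contributes less than $2\Theta(e)$. Hence
\[
\sum_{v\in X}\hat L_v=\sum_{v\in X}L_v(K^*)<2\sum_{e\in E(X)}\Theta(e).
\]

For ``ii $\Rightarrow$ i'', let $K(t)$ be any solution of \eqref{gradflow}, and put $y(t)=\nabla\En(K(t))$. Since $\ddt{}\En(K(t))=-|y|^2\le0$, Proposition~\ref{proper} confines $K(t)$ to a compact set. On that set the eigenvalues of $\nabla^2\En$ are bounded below by some $\lambda>0$, so
\[
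\ddt{}|y|^2=-2\,\langle\nabla^2\En(K(t))\,y,\,y\rangle\le-2\lambda|y|^2 .
\]
Thus the speed of the solution satisfies $|y(t)|\le|y(0)|e^{-\lambda t}$. It is integrable, so $K(t)$ has a limit $K^*\in\mathbb R^V$, and
\[
|K(t)-K^*|\le\frac{|y(0)|}{\lambda}\,e^{-\lambda t},\qquad L(K^*)-\hat L=\lim_{t\to\infty}y(t)=0 .
\]
The function $x\mapsto\operatorname{arccot}e^{x}$ is $1$-Lipschitz, so $r(t)$ obeys the same estimate, with limit $r^*\in(0,\frac\pi2)^V$.

Finally, if one solution converges, then ii holds by the first paragraph. By the second, every solution converges exponentially fast to a critical point of $\En$, that is, to a pattern with $L=\hat L$. There is only one such point, because $\En$ is strictly convex.
\end{proof}

We close by evaluating \eqref{L1} on a smooth pattern.

\begin{ex}
Let $G$ be the octahedral triangulation of the sphere, with $\Theta\equiv\frac\pi3$ and $\cos r_v=1/\sqrt3$ for all $v$. Then $k_v^2=\frac12$, and each vertex has degree four, so \eqref{L1} gives
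\[
L_v=4\int_0^{\pi/3}\frac{\dd\phi}{2-\cos\phi}=\frac{2\pi}{\sqrt3}=2\pi\cos r_v .
\]
Thus $\alpha_v=2\pi$. The cone angle at the point chosen in each face is $3(\pi-\frac\pi3)=2\pi$ as well. The pattern consists of the circumcircles of the six faces of a cube inscribed in the unit sphere. It is a constant solution of \eqref{flow} for $\hat L\equiv2\pi/\sqrt3$, so by Theorem~\ref{main} it attracts every solution.
\end{ex}

\section{Appendix}

For completeness, we derive the classical formula used in Lemma~\ref{gradient}.

\begin{prop}[Cotangent 4-part formula]\label{cot}
Let $v_1Av_2$ be a spherical triangle with $|v_iA|=r_i\in(0,\frac\pi2)$ and $\angle v_1Av_2=\pi-\phi$, where $\phi\in(0,\frac\pi2]$. With $k_i=\cot r_i$, its angle at $v_1$ is
\[
\beta_1=\arctan\frac{\sin\phi}{\sin r_1\,(k_2+k_1\cos\phi)} .
\]
\end{prop}

\begin{proof}
Place $v_1=(0,0,1)$ and $A=(\sin r_1,0,\cos r_1)$. The vectors $T=(\cos r_1,0,-\sin r_1)$ and $N=(0,1,0)$ form an orthonormal tangent frame at $A$, with $T$ pointing away from $v_1$. Up to a reflection,
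\[
v_2=A\cos r_2+(T\cos\phi+N\sin\phi)\sin r_2 .
\]
The first two coordinates of $v_2$ are $\sin r_1\sin r_2\,(k_2+k_1\cos\phi)$ and $\sin r_2\sin\phi$, and both are positive. The formula follows because $\beta_1$ is the longitude of $v_2$.
\end{proof}

\end{document}
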